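\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\PM}{\mathbb{P}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\ic}{\mathbf{IC}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\sh}{sh}

\title{The shapes of reducible characteristic varieties in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which nilpotent orbits of $\mathfrak{sl}_n(\CM)$ are attached to a simple integral highest weight module with reducible characteristic variety. They are the orbits whose partition contains $(4,4,2,2)$ or one of eight partitions of $14$. In particular, Williamson's example for $\mathfrak{sl}_{12}(\CM)$ has the smallest possible rank. Reducibility comes from the monodromy of two classical enumerative problems, and irreducibility from a normal form for pairs of tableaux.
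\end{abstract}

\maketitle

\section{Introduction}

Let $G=GL_n(\CM)$, let $B$ be the upper triangular subgroup, $\nf$ the nilradical of its Lie algebra and $X=G/B$. For $x\in S_n$ let $C_x$ be the Schubert cell, $\Lambda_x$ the closure of its conormal bundle and $\ic_x$ the intersection cohomology complex of $\overline{C_x}$. The characteristic cycle of $\ic_y$ has the form
\[
CC(\ic_y)=\sum_{x}m_{x,y}[\Lambda_x].
\]
Under localization $\ic_y$ corresponds to the simple $\mathfrak{sl}_n(\CM)$-module $L_y$ of highest weight $-y\rho-\rho$. Write $V(L_y)$ for its characteristic (or associated) variety. The variety of the annihilator of $L_y$ is the closure of the nilpotent orbit $\OC_\la$ whose Jordan type is the Robinson--Schensted shape $\la=\sh(y)$. By the translation principle, every simple module with integral highest weight shares both varieties with some $L_y$. We only consider integral weights.

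Borho--Brylinski \cite{BoBr} and Joseph \cite{Jo} asked whether $V(L_y)$ is always irreducible. Kashiwara and Saito \cite{KS} showed that $m_{x,y}=0$ for $x\ne y$ if $n\le7$, so the answer is yes in that range. Williamson \cite{Wi} found a counter-example with $n=12$, of shape $(4,4,2,2)$. Call $\la$ \emph{bad} if $V(L_y)$ is reducible for some $y$ of shape $\la$.

\begin{question}
Which partitions are bad? What is the size of the smallest one?
\end{question}

We answer both questions. Containment of partitions means containment of Young diagrams.

\begin{thm}\label{main}
A partition is bad if and only if it contains one of
\begin{gather*}
(4,4,2,2),\\
(6,4,4),\quad(5,5,3,1),\quad(5,4,4,1),\quad(4,4,4,1,1),\\
(3,3,3,3,1,1),\quad(4,3,3,2,2),\quad(4,3,3,3,1),\quad(5,3,3,3).
\end{gather*}
\end{thm}

This list is closed under transposition.

\begin{cor}\label{cor}~
\begin{enumerate}
\item[i)] There is a simple integral highest weight $\mathfrak{sl}_n(\CM)$-module with reducible characteristic variety if and only if $n\ge12$.
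\item[ii)] For $n=12$, the variety $V(L_y)$ is reducible exactly when $P(y)$ is one of the eight tableaux $S$ of Proposition \ref{twelve}. It then has two components.
\item[iii)] For $y$ uniformly distributed in $S_n$, the variety $V(L_y)$ has at least $2^{N(y)}$ components, where $N(y)$ is binomial with parameters $\lfloor n/12\rfloor$ and $1/22680$. So the proportion of irreducible $V(L_y)$ tends to $0$ exponentially.
\end{enumerate}
\end{cor}

\subsection{Structure of the paper}
In \S\ref{sec:pairs} we attach pairs of tableaux to a bad partition and list their properties. In \S\ref{sec:irr} we deduce the ``only if'' part of Theorem \ref{main}. In \S\ref{sec:red} we show that the nine partitions are bad, and in \S\ref{sec:cor} we prove Corollary \ref{cor}. No computer calculations are used.

\subsection{Comments on the literature}
Lanini and McNamara \cite{LM} showed that every singularity of a type $A$ Schubert variety occurs within a right cell. This produces many reducible characteristic varieties, but excludes no shape. Irreducibility for a given shape amounts to the agreement of the Springer and Kazhdan--Lusztig bases \cite{Ta}. See \cite[\S8]{Fu} for hooks and two-row shapes, and \cite{BJW,GW} for recent work on special shapes and small ranks. Theorem \ref{main} resembles the classification by Fresse and Melnikov \cite{FM} of the Jordan types whose Springer fibres have only smooth components.

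Forcing multiplicities to vanish by descent sets and star operations is an old technique; compare \cite{Ta,KS}, and \cite{Ng} for $W$-graphs. Braden \cite{Br} explained the Kashiwara--Saito example by the monodromy of Morse local systems. Our criterion also uses these local systems, in a way closer to the role of monodromy in Nakajima's work on canonical bases \cite{Na}.

\section{Bad pairs of tableaux}\label{sec:pairs}

\subsection{Notation}
Tableaux are standard, and $S(i,j)$ is the entry of $S$ in row $i$ and column $j$, with row $1$ on top. The \emph{word} of $S$ is the lattice word $s=s_1\dots s_n$, where $s_i$ is the row containing $i$. Likewise $t$ is the word of $T$. If $i<i'$ and $s_i\ge s_{i'}$, then $i'$ lies strictly to the right of $i$. We call $i$ a \emph{rise} of $s$ if $s_i<s_{i+1}$. The left descents of $x$ are the rises of the word of $P(x)$. ``Increasing'' always means strictly increasing.

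A \emph{move} changes three consecutive letters with exactly one rise by a Knuth relation
\[
bca\leftrightarrow bac\quad(a\le b<c),\qquad acb\leftrightarrow cab\quad(a<b\le c).
\]
On tableaux these are the elementary dual equivalences, and they connect all tableaux of a given shape. A left star operation applies a move to $P(x)$ and fixes $Q(x)$. A right star operation does the opposite.

Conjugation by $w_0$ acts on $P(x)$ and $Q(x)$ by evacuation. Evacuation sends a rise $i$ to the rise $n-i$, and sends moves to moves. The \emph{path} of $S$ starts at $(1,1)$ and repeatedly steps right or down, to the smaller entry. It ends at the corner which contains $n$ in the evacuation of $S$.

A nilpotent $e$ \emph{lowers} a partial flag if it maps each member into the preceding one. Thus $T^*X$ consists of the pairs $(F,e)$ with $e$ lowering $F$, and $\bigcup\Lambda_x$ is defined by $e\in\nf$. We use the following known facts.
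\begin{itemize}
\item The closure of the image of $\Lambda_x$ in $\nf$ is an orbital variety $\VC_{P(x)}$, whose general element has type $\sh(x)$. Different tableaux give different orbital varieties \cite{St}.
\item $V(L_y)$ is the union of the $\VC_{P(x)}$ with $m_{x,y}\neq0$ \cite[Corollary 1.5]{BoBr}.
\item The components of $V(L_y)$ are orbital varieties of $\OC_{\sh(y)}$, and $V(L_y)$ depends only on $P(y)$ \cite{Jo,BoBr}. In particular $m_{x,y}\ne0$ implies $\sh(x)\le\sh(y)$ in the dominance order.
\end{itemize}

\subsection{Multiplicities}

\begin{lem}\label{mult}~
\begin{enumerate}
\item[i)] If $m_{x,y}\ne0$ then $x\le y$, and every left or right descent of $y$ is one of $x$. Also $m_{x,y}=m_{x^{-1},y^{-1}}=m_{w_0xw_0,w_0yw_0}$.
\item[ii)] If $\{x_1,\dots,x_k\}=\{y_1,\dots,y_k\}$ then $m_{x,y}=m_{x',y'}m_{x'',y''}$, where the primes denote the standardizations of the first $k$ and the last $n-k$ letters. The same holds with positions and values exchanged.
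\item[iii)] Let $\sigma,\tau$ be adjacent simple reflections, $D_\sigma=\{x\mid x\sigma<x,\ x\tau>x\}$, and $x\mapsto x^*$ the star operation $D_\sigma\to D_\tau$. If $x,y\in D_\sigma$ and $m_{x,y}\ne0$ then $m_{x^*,y^*}\ne0$. The same holds on the left.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is standard. In (ii), the cells $C_x$ and $C_y$ lie over the same Schubert cell $O$ of the Grassmannian. The part of $\overline{C_y}$ over $O$ is open and isomorphic to $O\times\overline{C_{y'}}\times\overline{C_{y''}}$, compatibly with cells. This gives the formula.

For (iii) let $\pi_\sigma:X\to G/P_\sigma$ be the projection. A \emph{$\sigma$-line} is a subset of $T^*X$ in which $e$ is fixed and $F$ runs over a fibre of $\pi_\sigma$. Let $x\in D_\sigma$ and let $(F,e)\in\Lambda_x$ be general. Then $e$ has type $(2,1)$ on the three-dimensional subquotient of $F$ given by $\sigma,\tau$. The flags in this subquotient lowered by $e$ form a $\sigma$-line and a $\tau$-line meeting in a point. The $\sigma$-lines sweep out $\Lambda_x$. The $\tau$-lines sweep out a variety of the same dimension, which is $\Lambda_{x'}$ for some $x'\in D_\tau$. By symmetry $x\mapsto x'$ is a bijection.

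Now $\ic_y$ is a summand of $\pi_\sigma^*\pi_{\sigma*}\ic_{y^*}[1]$. So if $m_{x,y}\neq0$, the general $\sigma$-line in $\Lambda_x$ meets the singular support of $\ic_{y^*}$. The latter is a union of $\tau$-lines, so $m_{x',y^*}\ne0$. Taking $y=x$ gives $x'\le x^*$ for all $x$. Both maps are bijections, so $x'=x^*$.
\end{proof}

\subsection{Bad pairs}
A pair $(S,T)$ of distinct tableaux of the same shape is \emph{bad} if $m_{x,y}\ne0$ for some $x,y$ with $P(x)=T$, $P(y)=S$ and $Q(x)=Q(y)$. By Lemma \ref{mult}(iii) the choice of the common $Q$-symbol is irrelevant. So we may take for $x,y$ the row reading words of $T,S$, or their column reading words.

\begin{lem}\label{comp}
If $P(y)=S$, the components of $V(L_y)$ are $\VC_S$ and the $\VC_T$ with $(S,T)$ bad.
\end{lem}

\begin{proof}
We may assume that $Q(y)$ is filled column by column. If $m_{x,y}\neq0$ and $\sh(x)=\sh(y)$, then $Q(x)$ has all the descents of $Q(y)$. This forces $Q(x)=Q(y)$.
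\end{proof}

By Lemma \ref{mult}(ii), adding or deleting a largest entry in the same box of $S$ and $T$ does not affect badness. Hence a partition containing a bad partition is bad. We call a bad partition \emph{minimal} if it contains no other.

\begin{prop}\label{family}
If $\la$ is minimal, the set of bad pairs $(S,T)$ of shape $\la$ has the following properties. The first four hold for any $\la$.
\begin{enumerate}
\item Every rise of $s$ is a rise of $t$.
\item If one of two consecutive indices is a rise of $s$ and the other is not a rise of $t$, then applying the move to both words gives a pair in the set.
\item For every $i$, each prefix of $s$ has at least as many letters $\le i$ as the prefix of $t$ of the same length.
\item The set is stable under evacuation.
\item $S$ and $T$ have different first rows, different last rows, different first columns and different last columns.
\item $s_n>t_n$, and the path of $S$ ends in a lower row than the path of $T$.
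\end{enumerate}
\end{prop}

\begin{proof}
Properties (1), (2) and (4) follow from Lemma \ref{mult}. Property (3) is the inequality $x\le y$ for the row reading words. If (5) fails, apply Lemma \ref{mult}(ii) to the row or column reading words. Deleting the common row or column then leaves a bad pair, whose shape is properly contained in $\la$. Similarly $s_n\ne t_n$, so $s_n>t_n$ by (3). The assertion on paths follows by evacuation.
\end{proof}

A non-empty set of pairs of distinct tableaux of shape $\la$ satisfying (1)--(6) is an \emph{admissible family}. The map $(S,T)\mapsto(T^t,S^t)$ sends admissible families to admissible families.

\section{Irreducibility}\label{sec:irr}

The main step is purely combinatorial.

\begin{prop}\label{comb}
If $\la$ carries an admissible family and $\la_4\le1$, then $\la_3\ge4$ or $\la$ contains $(5,5,3,1)$.
\end{prop}

Until \S\ref{sec:end} we fix an admissible family with $\la_4\le1$ and $\la_3\le3$. Let $h$ be the number of rows.

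\subsection{Pushing}
Suppose that $s$, and hence $t$, is increasing on an interval $[u,v]$. If $t_v\ge t_{v+1}$, we can apply simultaneous moves from right to left on $[u,v+1]$. In each word the letter $c$ at $v+1$ enters the increasing factor, and the smallest letter $\ge c$ of the factor is ejected to its left. Similarly, if $t_{u-1}\ge t_u$, the letter $c$ at $u-1$ enters the factor, and the largest letter $\le c$ is ejected to its right. We call this \emph{pushing} the factor.

If the adjacent index is a rise of $s$, we can simply shift the interval instead. So the only obstruction is a longer increasing factor of $t$. Consequently an increasing factor of length $k$ can be pushed to the right past any positions where $t$ is at most $k$. It can be pushed to the beginning if $t_1,\dots,t_v\le k$.

\subsection{A normal form}
A \emph{class} is an orbit under the moves (2). Fix a class, and take the pair in it with $s$ lexicographically largest. The \emph{runs} are the maximal increasing factors of $s$, and the \emph{heads} are their first positions. By (1), every $i$ with $t_i=1$ is a head. Maximality gives:
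\begin{enumerate}
\item[(N1)] If $s_{i-2}<s_i$ then $t_{i-2}<t_{i-1}<t_i$.
\item[(N2)] If $u<i$ are consecutive heads and $s_u<s_i$, then $t_{i-2}<t_{i-1}<t_i$.
\end{enumerate}
Indeed, otherwise a single move, respectively pushing the run at $u$ to the right, would increase $s$.

The \emph{legs} are the positions $S(3,1),\dots,S(h,1)$. By (N1) we have $t_i\ge3$ at every leg. Put
\[
\Omega=\{i\mid t_i\ge3,\ i\text{ is not a leg}\}.
\]
Then $|\Omega|=\la_3-1$ if $h\ge3$, and $\Omega$ is empty otherwise.

By (5) there is a position with $t_i=1<s_i$, and it is a head. Let $f$ be the first head with $s_f>1$. By (N2) we have $f\in\Omega$, so $\la_3\ge2$. Moreover some head after $f$ has $t_i=1$. Let $k$ be the length of the first run. Both words begin with $12\dots k$, so $k<h$ by (5).

\begin{lem}\label{first}
We have $T(k+1,1)<S(k+1,1)$ and $k\le3$. If $k=3$ then
\[
T(3,2)<T(4,1)<S(4,1)<S(3,2).
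\]
\end{lem}

\begin{proof}
Suppose that $T(k+1,1)\ge S(k+1,1)$. Push the first run until it ends just before position $S(k+1,1)$. This gives an increasing factor of length $k+1$, which can be pushed to the beginning. This contradicts maximality.

If $k\ge3$ both paths pass through $(3,1)$. By (6) the path of $T$ continues to $(3,2)$ and that of $S$ to $(4,1)$. This gives the inequalities, and $k=3$.
\end{proof}

Put $j=S(3,1)$ if $k\le2$, and $j=S(4,1)$ if $k=3$. Then $s_1\dots s_{j-1}$ is $w$, respectively $123w$, where $w$ is a lattice word in the letters $1,2$. There are two cases.
\begin{enumerate}
\item[(I)] The word $w$ has a factor $112$. Let $g$ be the last position of the first such factor. Then $g<f$, and $g\in\Omega$ by (N1).
\item[(II)] We have $w=(12)^b1^a$. Then $f>j$ and $k\ge2$. By Lemma \ref{first}, the position $g=T(k+1,1)<j$ lies in $\Omega$.
\end{enumerate}
In either case $|\Omega|\ge2$. Hence $\la_3=3$ and $\Omega=\{g,f\}$, with $g<f$. By (N2), the letters of $s$ at the heads from $f$ onwards weakly decrease.

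\begin{lem}\label{noone}
There is no $1$ in $s$ after position $f$.
\end{lem}

\begin{proof}
Suppose that $z=S(1,\la_1)>f$. Then $z$ is the last head. Now $T(1,\la_1)$ is a head, and it is at least $z$ by (3). So it equals $z$. Both words increase from $z$ onwards. Hence $S$ and $T$ have the same last column, contradicting (5).
\end{proof}

\begin{lem}\label{spare}
If a position $z<f$ forms a run on its own, then $t_i>1$ for some head $i\le z$.
\end{lem}

\begin{proof}
Otherwise, pushing the earlier runs to the right moves the letter $1$ at $z$ to the front of both words. Before position $f$, the new word $s$ is a $1$ followed by increasing words beginning with $1$. By Lemma \ref{noone}, every non-empty prefix ending before the last $1$ has more $1$'s than $2$'s. So the path of the new $S$ runs along the whole first row and ends at the highest corner. This contradicts (6).
\end{proof}

In case (I), $w$ begins with $(12)^b11$ for some $b\ge0$, and $g$ comes later. The word $t$ has no letter $\ge3$ before $g$, except $t_3$ when $k=3$. Being a lattice word, it agrees with $s$ up to the first of these two $1$'s. This contradicts Lemma \ref{spare}. So we are in case (II). Also $k=2$, since otherwise $T(3,2)$, $T(4,1)$ and $f$ would all lie in $\Omega$. Thus
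\[
s=(12)^b\,1^a\,3\dots,\qquad b\ge1,\qquad j=2b+a+1<f,
\]
and $g=T(3,1)$ is the only position before $j$ where $t$ is at least $3$.

This applies to every class. Hence no word $s$ in the family begins with two rises and, by (4), none ends with two rises. By pushing we obtain the following statement, for every pair in the family:
\begin{equation}\label{star}
\parbox{0.82\textwidth}{If $s_{i-2}<s_{i-1}<s_i$, then $t$ has a letter $\ge4$ in some position $\le i$, and another in some position $>i$.}
\end{equation}

If $g>2b+1$ then $a\ge2$ and $t$ begins with $(12)^b1$, contradicting Lemma \ref{spare}. If $g\le2b$, we can push the run at $2b-1$ until it ends at $j-1$. Then \eqref{star} gives $t_j\ge4$. Therefore
\begin{equation}\label{dich}
g=2b+1,\qquad\text{or}\qquad g\le2b\ \text{ and }\ t_j=4.
\end{equation}

\subsection{Three rows}
Suppose that $h=3$. By \eqref{dich} we have $g=2b+1$, so $a\geq1$. By (N1) we have $s_i\le s_{i-2}$ for all $i>j$ with $i\ne f$. Also $s_{f-1}\ge s_f\ge2$. So on the interval $J=[j-1,f-1]$ the two words are
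\[
1x_1\,1x_2\dots1x_u\quad(3=x_1\ge\dots\ge x_u\ge2)\qquad\text{and}\qquad23\,(12)^{u-1}.
\]
Here $u\ge2$, since $t_{f-1}<t_f=3$. We claim that $s_i=2$ for all $i>f$. If $s_f=3$, then $j$, $f-1$ and $f$ make up the third row of $S$. If $s_f=2$, then $s_{f+1}\le2$ because $f$ is not a rise of $t$, and we use $s_i\le s_{i-2}$. In both cases Lemma \ref{noone} gives the claim.

So all rises of $s$ lie inside $I=[1,2b]$ or inside $J$. The indices $2b$, $j-2$ and $f-1$ bounding these intervals are rises of $t$ but not of $s$. Hence every simultaneous move takes place inside $I$ or $J$.

On $I$ and on $J$, each word is a concatenation of increasing pairs and has no increasing subsequence of length three. So its insertion tableau is rectangular. The first and last letters of such a word are unchanged by Knuth relations, since they are recovered by reverse bumping from the unique corner. Thus the previous paragraph remains true throughout the class, and $n-1$ is never a rise of $s$.

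However, the evacuation of this class is a class. It contains a pair beginning with $12$, so our class contains a pair in which $n-1$ is a rise of $s$. This is a contradiction.

\subsection{Four or more rows}
Suppose that $h\ge4$ and $\la_2\le4$. A contradiction will prove Proposition \ref{comb}.

Let $H$ be the number of heads after $f$. The entries $f-1$, $f$ and these $H$ heads lie below the first row of $S$, in increasing columns. So $H\le2$. If $H=2$, then $f$ lies in column $2$ and $f-1$ is a leg, whence $t_f\ge4$.

Call a head $i\ne f$ \emph{high} if $t_i>1$. The $1$'s of $s$ are the heads before $f$, the $1$'s of $t$ are at heads, and the two words have equally many $1$'s. Hence there are exactly $H$ high heads.

Let $p=T(3,2)$ and $q=T(3,3)$. Each is a leg or equals $f$, so each is the end of a factor $123$ of $t$. Let $l=S(h,1)>j$. By (3) and (5) we have $T(h,1)<l$, so $t$ has no letter $\ge4$ from position $l$ onwards. Therefore $l\in\{p,q\}$, and $l-1$ is a high head by \eqref{star}.

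If $t_j=3$ then $g=2b+1$ by \eqref{dich}, and $g$, $j-1$, $l-1$ are three high heads. So $t_j=4$, that is, $T(4,1)=j<p$. The path of $T$ passes through $(2,1)$ and does not end in the last row. Hence $T(2,2)<g$.

As $\la_2\le4$, we conclude that $\la_2=4$, that $t$ has exactly two $2$'s before $g$, and that its other $2$'s are at $p-1$ and $q-1$. Since $t_{j-1}\ge2$ by (N1), it follows that $j-1=g$. By \eqref{dich} two possibilities remain:
\[
\begin{array}{lll}
(\alpha)&s=1212\,13\dots,&t=1212\,34\dots;\\
(\beta)&s=1212\,123\dots,&t=1212\,134\dots.
\end{array}
\]

Let $r$ be the first head after $j$. It exists, and $s_r=1$ and $r<f$, because $s$ has only three $1$'s before $j$ while $\la_1\ge4$. Now $t_r\le2$, and $t_r\neq2$ since $t_{r-1}\ge4$. So $t_r=1$. If $r+1$ is not a head, then it is not a leg by (N1). In that case $t_{r+1}=2$ and $p=r+2$.

\emph{Case $(\beta)$.} By Lemma \ref{spare}, $r+1$ is not a head. So $p-1$ is not a head, and $l=q$. Then $t$ has no letter $\ge3$ after $l$, so the high head $l-1$ comes after $f$. Some other head after $f$ has $t_i=1$, so $H=2$. Now $r+1$, $f$ and these two heads are four entries greater than $j$ in rows $2$ and $3$ of $S$. Only the boxes $(2,4)$, $(3,2)$ and $(3,3)$ are available, a contradiction.

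\emph{Case $(\alpha)$.} The high heads are $g$ and $l-1$, and $H=2$. Thus $f=S(3,2)$ and $t_f\ge4$, which gives $l-1>f$. Suppose that $r+1$ is a head. Then the first letter $>1$ of $s$ after $r$ is preceded by $11$, and (N1) yields a third high head, before $f$. So $r+1$ is not a head, $s_{r+1}=2$, and $p=r+2$ is a leg. For some $c\ge3$ we therefore have
\[
s=1212\;\,1\,3\dots c\;\,1\,2\,(c+1)\dots,\qquad t=1212\;\,3\,4\dots(c+1)\;\,1\,2\,3\dots.
\]
Push the factor at $[r,r+2]$ two steps to the left. This is allowed, because in $t$ it begins with $1$ before each step. The result is
\[
s=1212\;\,1\,3\dots c\,(c+1)\;\,1\,2\dots,
\]
which contradicts maximality. This proves Proposition \ref{comb}.\qed

\subsection{The remaining shapes}\label{sec:end}
Suppose that some bad partition contains none of the nine partitions in Theorem \ref{main}. We may take it to be minimal, and call it $\la$. As $\la$ does not contain $(4,4,2,2)$, one of $\la,\la^t$ has fourth part at most $1$. Call this one $\mu$. It carries an admissible family and contains none of the nine partitions.

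By Proposition \ref{comb} we have $\mu_3\ge4$. Since $\mu$ avoids $(6,4,4)$, $(5,4,4,1)$ and $(4,4,4,1,1)$, either $\mu=(4,4,4,1)$ or $\mu\subseteq(5,5,5)$. In the first case (6) gives both $S(4,1)=13$ and $S(4,1)<S(3,2)$, which is absurd.

So $(5,5,5)$ or its transpose is bad. In a rectangle, $n$ always occupies the same box. Hence bad pairs are preserved by evacuating the entries $1,\dots,n-1$, as well as by evacuating all entries. Performing these two operations in turn shifts rises and non-rises from $i$ to $i+1$, for $i\le n-2$.

For the shape $(5,5,5)$, shift a non-rise of $t$ to $n-1$. For its transpose, shift a rise of $s$ to $n-1$. In either case $n-1$ and $n$ now occupy the same boxes of $S$ and $T$. Deleting them shows that $(5,5,3)$ or its transpose is bad. Then some partition contained in $(5,5,3)$ carries an admissible family, contradicting Proposition \ref{comb}. This proves the ``only if'' part of Theorem \ref{main}.

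\section{Nine reducible shapes}\label{sec:red}

\subsection{A monodromy criterion}
A \emph{chain} for $(F,e)\in T^*X$ is a sequence $F=\FC^0,\FC^1,\dots,\FC^r$ of partial flags lowered by $e$. Its \emph{type} records the dimensions of all members and the relative positions of consecutive flags. A chain is \emph{rigid} if it is isolated among the chains for $(F,e)$ of its type.

\begin{prop}\label{crit}
Let $Y$ be an irreducible component of $\{(F,e)\in T^*X\mid e\in\OC_\la\}$. Suppose that an irreducible $G$-stable variety $\widetilde Y$ of rigid chains of one type is an unramified double cover of an open subset of $Y$. Then $\la$ is bad.
\end{prop}

\begin{proof}
Centralizers in $G$ are connected, so the fibres of $Y$ and $\widetilde Y$ over $\OC_\la$ are irreducible. The part of $Y$ over an orbital variety is dense in some $\Lambda_x$ with $\sh(x)=\la$, and the cover remains irreducible over it. The stabilizer of $xB$ in $B$ is connected. So we obtain a connected double cover $\widetilde U$ of a dense open subset $U$ of the conormal space to $C_x$ at $xB$. We shrink $U$ whenever convenient. In particular we assume that it meets no other $\Lambda_{x'}$.

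Append to each chain the flag $(\ker e^i)_i$, followed by the base flag fixed by $B$. The chains remain rigid, and we may assume that they still have one type. Let $Z$ be the projective variety of all sequences of flags of these dimensions which end at the base flag, and in which consecutive pairs lie in the closures of the prescribed $G$-orbits. Let $\psi:Z\to X$ give the first flag. The variety $Z$ is an iterated bundle of Schubert varieties. It is stratified by the relative positions, and our chains lie in the smooth open stratum. By the decomposition theorem, $\psi_*\ic(Z)$ is a direct sum of shifts of complexes $\ic_y$.

At $z\in Z$, the image under $d\psi$ of the tangent space to the stratum is the image in $T_{\psi(z)}X$ of the sum of the parabolic subalgebras fixing the flags of $z$. So a covector $e$ annihilates it if and only if $e$ lowers all these flags. One of them has the dimensions of the kernel flag for $\la$. Hence the singular support of $\psi_*\ic(Z)$ lies over $\overline{\OC_\la}$, and every summand $\ic_y$ has $\sh(y)\le\la$.

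Let $N$ be an affine space transverse to $C_x$ at $xB$, with origin $xB$, so that $U\subset N^*$. Given a complex $K$ constructible for the Schubert cells, pull it back to $N\times U$, take vanishing cycles for the pairing $N\times U\to\CM$, and restrict to $\{0\}\times U$. Call the result $\Phi(K)$. Then $\Phi(\ic_x)$ is a shifted constant sheaf, and $\Phi(\ic_y)=0$ if $m_{x,y}=0$.

By proper base change, $\Phi(\psi_*\ic(Z))$ is the direct image of a complex of vanishing cycles on $\psi^{-1}(xB)\times U$. This complex is supported on the pairs $(z,e)$ such that $e$ lowers all the flags of $z$. By rigidity we may assume that $\widetilde U$ is open and closed in this set. At a point of $\widetilde U$ the variety $\psi^{-1}(N)\times U$ is smooth and the function is critical. So the vanishing cycles there are non-zero, by A'Campo's theorem that the Milnor fibre at a critical point is never acyclic \cite{AC}.

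After shrinking $U$, some cohomology sheaf of $\Phi(\psi_*\ic(Z))$ therefore has as a summand the direct image of a non-zero local system on $\widetilde U$. This direct image is not constant, because $\widetilde U$ is connected. Hence some summand $\ic_y$ with $y\ne x$ has $m_{x,y}\ne0$. Then $\la=\sh(x)\le\sh(y)\le\la$. If $P(x)\neq P(y)$ then $V(L_y)$ is reducible. Otherwise $Q(x)\ne Q(y)$, and $V(L_{y^{-1}})$ is reducible.
\end{proof}

\subsection{Incidence problems}
Let $d=(d_1,\dots,d_r)$ be a composition of $n$. For a flag $F$ let $V_{\le i}$ be its member of dimension $d_1+\dots+d_i$, and put $V_i=V_{\le i}/V_{\le i-1}$. Write $F_i^k$ for the $k$-dimensional member of the flag induced on $V_i$.

The pairs $(F,e)$ with $e$ lowering $(V_{\le i})$ form the closure of a component $Y$ as above, where $\la$ is the transpose of the sorted sequence $d$. At a general point, the maps $V_{i+1}\to V_i$ induced by $e$ and the flags in the $V_i$ are general. We also use two irreducible hypersurfaces in such varieties, marked by a prime:
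\begin{itemize}
\item For $d=(3,4,4,3)'$ we require $e:V_3\to V_2$ to be singular. Then $\dim\ker e\ge5$, so $e$ has type at most $\la=(4,4,4,1,1)$.
\item For $d=(2,5,5,2)'$ we require $e^3:V_4\to V_1$ to be singular. Then $e$ has type at most $\la=(4,3,3,2,2)$.
\end{itemize}
In both cases $\dim\OC_\la$ is two less than the dimension of the general orbit for $d$. Since $\dim(\OC\cap\nf)=\frac12\dim\OC$ for every nilpotent orbit $\OC$, the hypersurface is the closure of a component $Y$ for $\la$.

An \emph{incidence problem} asks for subspaces $U_i^k\subset V_i$ of dimension $k$, for certain $(i,k)$, those in the same $V_i$ being nested. Their preimages $\widehat U\subset V_{\le i}$ form an $e$-stable partial flag. Two kinds of conditions are allowed:
\begin{itemize}
\item Schubert conditions with respect to the flags $F_i^\bullet$;
\item upper bounds on the rank of $e^{i'-i}:U'\to V_i/U$, where $i<i'$ and $U\subset V_i$, $U'\subset V_{i'}$ are unknowns. We also allow $U=0\subset V_1$ and $U'=V_r$.
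\end{itemize}
This rank is the rank of $e^{i'-i}$ on $\widehat{U'}/\widehat U$. We require any two of the intervals $[\widehat U,\widehat{U'}]$ which occur to be nested, or to share at most an endpoint. We write $U\sim U'$ for the condition that the rank is not maximal.

\begin{lem}\label{inc}
If an incidence problem has exactly two solutions at the general point of $Y$, and they are exchanged by monodromy, then $\la$ is bad.
\end{lem}

\begin{proof}
Given a solution, let $\FC^1$ be the flag of the $\widehat U$, refined by the kernels of the powers of $e$ on each successive quotient. Then go through the intervals $[\widehat U,\widehat{U'}]$, taking smaller ones first. For each interval form the next flag by replacing the members strictly inside it with the kernel flag of $e$ on $\widehat{U'}/\widehat U$. The condition on intervals ensures that the endpoints are still present. This gives a chain.

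In any chain of the same type, the members corresponding to the $\widehat U$ give a solution. Indeed, the Schubert conditions are part of the type, and the rank conditions hold because $e$ lowers flags of the given dimensions. Near our chain this solution is the one we started with. All other members are then forced to be the same kernels. So the chain is rigid, and Proposition \ref{crit} applies on a dense open subset of $Y$.
\end{proof}

In each example we identify several of the $V_i$ with one space $W$, using the isomorphisms induced by powers of $e$. For a larger space $V_i$ lying between two of them, $e$ gives maps $\iota:W\to V_i$ and $\pi:V_i\to W$ with $\pi\iota=\mathrm{id}$. The unknowns of each problem are the $U_i^k$ which appear in it.

\subsection{Triangles in $\PM^2$}
Fix three general lines and three general points in $\PM^2$. Consider the triangles whose vertices lie on the given lines and whose sides pass through the given points, in a prescribed order. If one line is omitted, the free vertex traces a smooth conic, being the intersection of corresponding lines in two projectively related pencils. So there are exactly two triangles. They are exchanged by monodromy when the omitted line varies freely.

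We realise this problem four times, with $\dim W=3$. Suppose that $\dim V_i=4$ and $F_i^1\subset U_i^2\subset F_i^3$. Choosing $U_i^2$ amounts to choosing a vertex $\iota^{-1}U_i^2$ on the line $\iota^{-1}F_i^3$. The side $\pi U_i^2$ joins this vertex to the point $\pi F_i^1$. The relations $\sim$ below all express incidences between vertices and sides.

\smallskip\noindent
\emph{Shape $(6,4,4)$.} Take $d=(1,3,3,3,3,1)$ and
\begin{gather*}
F_2^1\subset U_2^2,\quad U_3^1\subset F_3^2,\quad F_4^1\subset U_4^2,\quad U_5^1\subset F_5^2,\\
0\sim U_2^1,\quad U_2^2\sim U_3^1\sim U_4^2\sim U_5^1,\quad U_5^2\sim V_6,\quad U_2^1\sim U_5^2.
\end{gather*}
The vertices $U_2^1,U_3^1,U_5^1$ lie on $\ker(V_2\to V_1),F_3^2,F_5^2$. The sides $U_2^2,U_4^2,U_5^2$ pass through $F_2^1,F_4^1,eV_6$.

\smallskip\noindent
\emph{Shape $(5,5,3,1)$.} Take $d=(2,3,4,3,2)$ and
\begin{gather*}
U_2^1\subset F_2^2,\quad F_3^1\subset U_3^2\subset F_3^3,\quad F_4^1\subset U_4^2,\\
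U_1^1\sim U_2^1\sim U_3^2\sim U_4^2\sim U_5^1,\quad U_1^1\sim U_5^1.
\end{gather*}
The vertices $U_2^1,\iota^{-1}U_3^2,eU_5^1$ lie on $F_2^2,\iota^{-1}F_3^3,eV_5$. The sides $\pi U_3^2,U_4^2,e^{-1}U_1^1$ pass through $\pi F_3^1,F_4^1,\ker(V_2\to V_1)$.

\smallskip\noindent
\emph{Shape $(5,4,4,1)$.} Take $d=(3,4,3,3,1)$ and
\begin{gather*}
U_1^1\subset F_1^2,\quad F_2^1\subset U_2^2\subset F_2^3,\quad F_3^1\subset U_3^2,\quad U_4^1\subset F_4^2,\\
U_1^1\sim U_2^2\sim U_3^2\sim U_4^1,\quad U_4^2\sim V_5,\quad U_1^1\sim U_4^2.
\end{gather*}
The vertices $U_1^1,\iota^{-1}U_2^2,U_4^1$ lie on $F_1^2,\iota^{-1}F_2^3,F_4^2$. The sides $\pi U_2^2,U_3^2,U_4^2$ pass through $\pi F_2^1,F_3^1,eV_5$.

\smallskip\noindent
\emph{Shape $(4,4,4,1,1)$.} Take $d=(3,4,4,3)'$ and
\begin{gather*}
U_1^1\subset F_1^2,\quad F_i^1\subset U_i^2\subset F_i^3\ \ (i=2,3),\quad F_4^1\subset U_4^2,\\
U_1^1\sim U_2^2\sim U_3^2\sim U_4^2,\quad U_1^1\sim U_4^2.
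\end{gather*}
Here $W=V_1=V_4$, and $e:V_3\to V_2$ has rank $3$ and equals $\iota\pi$. The vertices $U_1^1,\iota^{-1}U_2^2,\iota^{-1}U_3^2$ lie on $F_1^2,\iota^{-1}F_2^3,\iota^{-1}F_3^3$. The sides $\pi U_2^2,\pi U_3^2,U_4^2$ pass through $\pi F_2^1,\pi F_3^1,F_4^1$.

\smallskip
In each case the six given objects are general, and the solutions correspond bijectively to the two triangles. One of the lines is of the form $F_i^2$ and can be varied freely with the other objects fixed. By Lemma \ref{inc} these four shapes are bad.

\subsection{Four lines in $\PM^3$}
Exactly two lines $\Pi$ meet four general lines in $\PM^3$. They are the transversals to the first three lines through the two points where the fourth meets the quadric containing the first three. Projection of this quadric from a general point is an irreducible double cover. So the two solutions are exchanged when the fourth line varies among all lines through a general point.

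We realise this problem five times. Subspaces \emph{meet} if their intersection is non-zero. In each case we list last the line to be varied.

\smallskip\noindent
\emph{Shape $(4,4,2,2)$.} Take $d=(2,4,4,2)$. Require that $U_i^2$ meets $F_i^2$ for $i=2,3$, and
\[
0\sim U_2^2,\quad eU_3^2\subset U_2^2,\quad U_3^2\sim V_4.
\]
Then $\Pi=U_2^2=U_3^2$, and the four lines are $\ker(V_2\to V_1)$, $eV_4$, $F_2^2$ and $F_3^2$. This recovers Williamson's theorem.

\smallskip\noindent
\emph{Shape $(3,3,3,3,1,1)$.} Take $d=(4,6,4)$. Require that $U_1^2,U_2^3,U_3^2$ meet $F_1^2,F_2^2,F_3^2$ respectively, and
\[
\dim(U_2^3\cap F_2^4)\ge2,\quad eU_2^3\subset U_1^2,\quad eU_3^2\subset U_2^3.
\]
Then $\Pi=U_1^2=U_3^2$ and $U_2^3=\iota\Pi\oplus(U_2^3\cap F_2^2)$. The four lines are $F_1^2$, $\pi F_2^2$, $\iota^{-1}F_2^4$ and $F_3^2$. The second summand of $U_2^3$ is determined by $\Pi\cap\pi F_2^2$.

\smallskip\noindent
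\emph{Shape $(4,3,3,2,2)$.} Take $d=(2,5,5,2)'$ and identify $V_3$ with $V_2$. The spaces $I=eV_4$ and $K=\ker(V_2\to V_1)$ have dimensions $2$ and $3$, and $\dim(I\cap K)=1$. Require that $U_2^2$ meets $F_2^2$, and
\begin{gather*}
U_2^2\subset F_2^4,\quad F_3^1\subset U_3^3,\quad\dim(U_3^3\cap F_3^3)\ge2,\\
0\sim U_2^2,\quad\operatorname{rank}(U_3^3\to V_2/U_2^2)\le1,\quad U_3^3\sim V_4.
\end{gather*}
Then $\Pi=U_2^2$ lies in $F_2^4$ and $U_3^3=\Pi\oplus F_3^1$. The four lines in $\PM(F_2^4)$ are
\[
K\cap F_2^4,\quad(I+F_3^1)\cap F_2^4,\quad F_3^3\cap F_2^4,\quad F_2^2.
\]
The first two are skew, since $K\cap(I+F_3^1)=K\cap I\not\subset F_2^4$. The last two are arbitrary.

\smallskip\noindent
\emph{Shape $(4,3,3,3,1)$.} Take $d=(1,4,5,4)$. Require that $U_4^2$ meets $F_4^2$, and
\begin{gather*}
F_2^1\subset U_2^2\subset F_2^3,\quad F_3^1\subset U_3^3,\quad\dim(U_3^3\cap F_3^3)\ge2,\\
0\sim U_2^1,\quad U_2^2\sim U_3^3,\quad eU_4^2\subset U_3^3,\quad U_2^1\sim U_4^2.
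\end{gather*}
Put $\Pi=U_4^2$ and $K=\ker(V_2\to V_1)$. Then $U_3^3=F_3^1\oplus\iota\Pi$, $U_2^1\subset\Pi\cap K\cap F_2^3$ and $U_2^2=F_2^1\oplus U_2^1$. The relation $U_2^2\sim U_3^3$ says that $\Pi+F_2^1+\pi F_3^1\ne W$. So the four lines are
\[
K\cap F_2^3,\quad F_2^1+\pi F_3^1,\quad\iota^{-1}F_3^3,\quad F_4^2.
\]

\smallskip\noindent
\emph{Shape $(5,3,3,3)$.} Take $d=(1,4,4,4,1)$. Require $F_i^1\subset U_i^2\subset F_i^3$ for $i=2,3,4$, and
\[
0\sim U_2^1,\quad U_2^2\sim U_3^2\sim U_4^2,\quad U_4^3\sim V_5,\quad U_2^1\sim U_4^3.
\]
Let $K$ be as in the previous case. Then $a=U_2^1$ is a point of $\PM(K\cap F_2^3)$ and $b=U_3^2\cap U_4^2$ is a point of $\PM(F_3^3\cap F_4^3)$. They determine the other unknowns:
\[
U_2^2=F_2^1+a,\quad U_3^2=F_3^1+b,\quad U_4^2=F_4^1+b,\quad U_4^3=U_4^2+eV_5.
\]
With $\Pi=a+b$, the four lines are
\[
K\cap F_2^3,\quad F_3^3\cap F_4^3,\quad F_2^1+F_3^1,\quad F_4^1+eV_5.
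\]
As $F_4^1$ varies in $F_4^3$, the last line runs over the lines through $eV_5$.

\smallskip
In each case every general quadruple of lines occurs, and the solutions correspond bijectively to the two transversals. By Lemma \ref{inc} these five shapes are bad. Since a partition containing a bad partition is bad, the proof of Theorem \ref{main} is complete.\qed

\section{Rank twelve and large rank}\label{sec:cor}

\begin{prop}\label{twelve}
There are exactly eight bad pairs of shape $(4,4,2,2)$. Their words are obtained by concatenating one choice of $(s,t)$ from each of the following columns:
\[
\begin{array}{c|c|c}
(1122,\,1122)&(1133,\,3142)&(2244,\,3142)\\
(1212,\,1212)&(1313,\,3412)&(2424,\,3412)
\end{array}
\]
\end{prop}

\begin{proof}
The shape is minimal, so Proposition \ref{family} applies. The path of $S$ ends at $(4,2)$ and never enters column $3$. The path of $T$ ends at $(2,4)$ and never enters row $3$. So $s$ does not begin with $111$, and $t$ does not begin with $123$. By (1) their first three letters agree.

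By (2), a common prefix can be replaced by any lattice word with the same letters. The prefix $112$ shows that $s_4\ne1$, and the prefix $121$ shows that $t_4\ne3$. By (3) we get $s_4=t_4=2$. The fifth letters differ, since otherwise we could produce the prefix $111$ or $123$. So $s_5=1$ and $t_5=3$. The path of $S$ passes through $(2,2)$, whence $S(3,2)<S(2,3)$.

By (4), we have $s_8\ge s_9$, and the last four letters of $s$ and $t$ have the same rises. After a move on these letters if necessary, $s_9\ge s_{10}<s_{11}\ge s_{12}=4$. So $11=S(4,1)$. The entries $8,9,10$ lie in increasing columns, so $10=S(2,4)$. Then $9=S(2,3)$, because $S(3,2)<S(2,3)$. Thus $s$ ends with $2244$, and its middle four letters are $1133$ or $1313$.

The symmetry $(S,T)\mapsto(T^t,S^t)$ gives the corresponding statement for $t$, and comparing rises leaves only the listed pairs. These form a single class. Since one of them is bad, all are.
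\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Parts (i) and (ii) follow from Theorem \ref{main}, Lemma \ref{comp} and Proposition \ref{twelve}.

For (iii), consider the subwords of $y$ formed by the values $12k+1,\dots,12k+12$, for $0\le k<\lfloor n/12\rfloor$. Their standardizations are independent and uniform in $S_{12}$. Let $N(y)$ count those whose $P$-symbol is one of the eight tableaux $S$. There are $2640$ tableaux of shape $(4,4,2,2)$, so each subword is counted with probability $8\cdot2640/12!=1/22680$.

Choose any set of these $N(y)$ subwords. Replace each chosen subword by the word on the same values with the same $Q$-symbol, whose $P$-symbol is the partner $T$ of $S$. The resulting permutation $x$ is obtained from $y$ by left star operations, so $Q(x)=Q(y)$. By Lemma \ref{mult}(ii) we have $m_{x,y}\ne0$. Different choices give different $P(x)$, and hence different components of $V(L_y)$.
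\end{proof}

\begin{thebibliography}{BoBr}

\bibitem[AC]{AC} N.~A'Campo, \emph{Le nombre de Lefschetz d'une monodromie}, Indag. Math. 35 (1973), 113--118.

\bibitem[BJW]{BJW} Z.~Bai, J.~Jiang and R.~Wang, \emph{Associated varieties of integral minimal highest weight modules}, arXiv:2603.26371.

\bibitem[BoBr]{BoBr} W.~Borho and J.-L.~Brylinski, \emph{Differential operators on homogeneous spaces III}, Invent. Math. 80 (1985), 1--68.

\bibitem[Br]{Br} T.~Braden, \emph{On the reducibility of characteristic varieties}, Proc. Amer. Math. Soc. 130 (2002), 2037--2043.

\bibitem[FM]{FM} L.~Fresse and A.~Melnikov, \emph{On the singularity of the irreducible components of a Springer fiber in $\mathfrak{sl}_n$}, arXiv:0905.1617.

\bibitem[Fu]{Fu} F.~Fung, \emph{On the topology of components of some Springer fibers and their relation to Kazhdan--Lusztig theory}, arXiv:math/0204224.

\bibitem[GW]{GW} T.~Goertzen and G.~Williamson, \emph{Kazhdan--Lusztig basis and optimization}, arXiv:2604.18894.

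\bibitem[Jo]{Jo} A.~Joseph, \emph{On the variety of a highest weight module}, J. Algebra 88 (1984), 238--278.

\bibitem[KS]{KS} M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. 89 (1997), 9--36.

\bibitem[LM]{LM} M.~Lanini and P.~J.~McNamara, \emph{Singularities of Schubert varieties within a right cell}, SIGMA 17 (2021), 070.

\bibitem[Na]{Na} H.~Nakajima, \emph{Quiver varieties and cluster algebras}, Kyoto J. Math. 51 (2011), 71--126.

\bibitem[Ng]{Ng} V.~M.~Nguyen, \emph{Type $A$ admissible cells are Kazhdan--Lusztig}, Algebr. Comb. 3 (2020), 55--105.

\bibitem[St]{St} R.~Steinberg, \emph{An occurrence of the Robinson--Schensted correspondence}, J. Algebra 113 (1988), 523--528.

\bibitem[Ta]{Ta} T.~Tanisaki, \emph{Characteristic varieties of highest weight modules and primitive quotients}, Adv. Stud. Pure Math. 14 (1988), 1--30.

\bibitem[Wi]{Wi} G.~Williamson, \emph{A reducible characteristic variety in type $A$}, in: Representations of Reductive Groups, Progr. Math. 312 (2015), 517--532.

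\end{thebibliography}

\end{document}
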